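\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\noindent{\it Proof -- }}
\def\Sym{{\bf Sym}}
\def\MR{{\bf MR}}
\def\GP{{\mathcal P}}
\def\PQ{\mathring{\mathcal Q}}
\def\GQ{{\mathcal Q}}
\def\SG{{\mathfrak S}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}

\title[Unital extensions of peak type]
{A classification of unital extensions of peak type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguiar, Novelli and Thibon [arXiv:0810.4634] proved that the complete
functions generate, as a right module over a higher order peak algebra, a
unital subalgebra of each descent algebra. We give a necessary and sufficient
condition for the same to hold over an arbitrary graded Hopf subalgebra of
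noncommutative symmetric functions, and we classify the solutions generated by
Lie idempotents. There is one, in particular, for every additive semigroup of
positive integers. We also prove the conjecture of these authors on the
Mantaci-Reutenauer algebra of type $B$ at all roots of unity, and extend it to
wreath products with any finite group.
\end{abstract}

\maketitle

\section{Introduction}

Sort the permutations $w\in\SG_n$ according to their \emph{descents}, the
positions $i$ where $w(i)>w(i+1)$, and add up each class. The result is a basis
of Solomon's \emph{descent algebra} $\Sigma_n$ \cite{So}. If one records only
the \emph{peaks}, where $w(i-1)<w(i)>w(i+1)$, one gets the smaller \emph{peak
algebra}. Aguiar, Bergeron and Nyman \cite{ABN} realized the latter as an ideal
in a unital subalgebra of $\Sigma_n$ coming from type $B$.

Taken together, the $\Sigma_n$ form the Hopf algebra $\Sym$ of noncommutative
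symmetric functions \cite{NCSF1}, and the peak algebras form the image of the
transformation of alphabets $A\mapsto(1-q)A$ at $q=-1$ \cite{NCSF2,BHT}. The
image $H$ at a primitive $r$-th root of unity is the \emph{higher order peak
algebra} of Krob and Thibon \cite{KT}. The main theorem of Aguiar, Novelli and
Thibon \cite{ANT} states that
\begin{equation}\label{defP}
\GP(H)=\sum_{n\ge0}S_nH
\end{equation}
is then closed under the internal product, with Hilbert series
$(1-t-\cdots-t^r)^{-1}$. They lifted the closure property to the
Mantaci-Reutenauer algebra of type $B$, where they conjectured the Hilbert
series and proved the conjecture for $r\le2$. The representation theory of
$\GP(H)$ was studied by Novelli, Saliola and Thibon \cite{NST}. Hivert, Luque,
Novelli and Thibon \cite{HLNT} found a second transformation for which
\eqref{defP} is an algebra, the \emph{derangement algebra}. This raises the
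problem of finding all the $H$ with this property.

We first show that $\GP(H)$ is a free $H$-module for every graded Hopf
subalgebra $H$, and give a criterion for it to be an algebra. We then solve the
problem completely when $H$ is generated by Lie idempotents of distinct
degrees, as it is in all the above examples. A set $N$ of degrees occurs if and
only if the degrees of the nonzero commutators which fall outside $N$ are
closed under addition. For each such $N$ the solutions are parametrized by an
explicit vector space, and they are all conjugate. The higher order peak
algebras are the case where the complement of $N$ is the semigroup generated by
$r$. For the remaining Hopf subalgebras we have the criterion but no list, and
we show by an example that the condition on $N$ is no longer necessary.

All this holds in the Mantaci-Reutenauer algebras of finite abelian groups as
well. We deduce the conjecture of \cite{ANT} for every $r$, and correct the
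series predicted there for the unital extension when $r$ is even. Finally, we
extend the theorems and the conjecture of \cite{ANT} to arbitrary finite groups
of colors.

\section{Notations and background}

\subsection{Noncommutative symmetric functions}

We work over $\C$. In order to treat $\Sym$ and its colored versions together,
we fix a commutative semigroup $\Gamma$ with an additive map
$\gamma\mapsto|\gamma|$ to $\Z_{>0}$, having finite fibers. Let $\Sym^\Gamma$
be the free associative algebra on symbols $S_\gamma$ ($\gamma\in\Gamma$),
graded by giving $S_\gamma$ the \emph{weight} $\gamma$ and the \emph{degree}
$|\gamma|$. A Greek subscript denotes a component of given weight, and a Latin
subscript a component of given degree. Unless otherwise stated, ``graded''
refers to the weight. A hat denotes completion for the degree. We set
\begin{equation}
\sigma=1+\sum_{\gamma\in\Gamma}S_\gamma=\sum_{n\ge0}S_n,
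\end{equation}
and endow $\Sym^\Gamma$ with the graded coproduct for which $\sigma$ is
grouplike. The \emph{internal product} is given by the splitting formula
\begin{equation}\label{split}
(S_{\gamma_1}\cdots S_{\gamma_k})*F
=\sum_{(F)}(F_{(1)})_{\gamma_1}\cdots(F_{(k)})_{\gamma_k}.
\end{equation}
It vanishes on elements of different degrees, and $S_n$ is its neutral element
in degree $n$. For $\Gamma=\Z_{>0}$ this is $\Sym$, and $(\Sym_n,*)$ is the
opposite of $\Sigma_n$ \cite{NCSF1}.

\subsection{The Mantaci-Reutenauer algebras}\label{s:MR}

For a finite group $C$, let $\MR^C$ be the free algebra on symbols $S_n^{(c)}$
($n\ge1$, $c\in C$), with grouplike series $\sigma^{(c)}=1+\sum_nS_n^{(c)}$.
We write $S_n=S_n^{(1)}$ and $\sigma=\sigma^{(1)}$. The group $C\times\C^*$
acts by Hopf automorphisms, with $(c,q)\cdot S_n^{(c')}=q^nS_n^{(cc')}$. The
internal product is
\begin{equation}
(S^{(c_1)}_{n_1}\cdots S^{(c_k)}_{n_k})*F
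=\sum_{(F)}(c_1\cdot F_{(1)})_{n_1}\cdots(c_k\cdot F_{(k)})_{n_k}.
\end{equation}
Up to the choice of sides, $(\MR^C_n,*)$ is the Mantaci-Reutenauer subalgebra
of the group algebra of $C\wr\SG_n$ \cite{MR,BH,Hs}.

If $C$ is abelian, with dual group $C^\vee$, then $\MR^C=\Sym^\Gamma$ for
$\Gamma=\Z_{>0}\times C^\vee$, through the change of generators
\begin{equation}\label{fourier}
S_n^{(c)}=\sum_{\chi\in C^\vee}\chi(c)\,S_{(n,\chi)}.
\end{equation}
Indeed, $c$ acts on the weight $(n,\chi)$ by the scalar $\chi(c)$, so that the
coproducts and the internal products agree. The algebra $\MR$ of \cite{ANT} is
the case $|C|=2$.

\subsection{Grouplike series and Hopf subalgebras}

We use the standard facts on free Lie algebras \cite{Re}. Let $L$ be the Lie
algebra of primitive elements of $\Sym^\Gamma$. A \emph{Lie idempotent} of
weight $\gamma$ is an element of $L_\gamma$ in which $S_\gamma$ has coefficient
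$1$, for instance $(\log\sigma)_\gamma$. By triangularity, any family
consisting of one Lie idempotent of each weight freely generates the algebra
$\Sym^\Gamma$, hence also the Lie algebra $L$. In particular, $[L,L]_\gamma$
has codimension $1$ in $L_\gamma$.

For a grouplike series $g$, Formula \eqref{split} shows that
\begin{equation}
\phi_g(F)=F*g
\end{equation}
is the unique graded Hopf endomorphism sending $\sigma$ to $g$, and we have
$\phi_{g*h}=\phi_h\circ\phi_g$. In $\Sym$, the $\phi_g$ are the transformations
of alphabets $F(A)\mapsto F(XA)$ of \cite{NCSF2}.

A graded Hopf subalgebra $H$ is the enveloping algebra of $K=H\cap L$, by the
Milnor-Moore theorem. The letter $K$ will always have this meaning. The
grouplike series of $\hat H$ form the group $G_K=\exp\hat K$. Extracting
coefficients from products $e^{t_1p_1}\cdots e^{t_kp_k}$ with $p_i\in K$, we
see that $G_K$ spans $H$ modulo any given degree. As $\phi_k$ takes its values
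in $H$ for $k\in G_K$, it follows that $H$ is a left $*$-ideal. It also follows
that, with $\GP(H)$ defined by \eqref{defP},
\begin{equation}\label{span}
\GP(H)_n=\operatorname{span}\{\,g_n : g\in\sigma G_K\,\}.
\end{equation}

\subsection{Factorizations}

The next lemma is classical. It contains the even-odd factorization of
\cite{ABS}, and is treated in general in \cite{EGM}. The idea of factoring
$\sigma$ according to divisibility of the degrees by $r$, in order to study the
higher order peak algebras, is due to \cite{KT} and \cite{NST}.

\begin{lemma}\label{fact}
Let $L=V^1\oplus\cdots\oplus V^k$, the $V^i$ being subspaces graded by the
degree. Every grouplike series has a unique expression
$g=e^{v^1}\cdots e^{v^k}$ with $v^i\in\hat V^i$. If $g\in G_K$ and
$K=\bigoplus_i(K\cap V^i)$, then all the $v^i$ are in $\hat K$. A Hopf
endomorphism preserving the degree and each $V^i$ maps the factors of $g$ to
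those of its image.
\end{lemma}

\Proof
By the Baker-Campbell-Hausdorff formula, the equation in degree $n$ says that
$v^1_n+\cdots+v^k_n$ is equal to $(\log g)_n$ plus a Lie polynomial in the
$v^i_j$ with $j<n$. The first two assertions follow by induction on $n$, and
the last one by uniqueness.
\qed

\section{Unital extensions of arbitrary Hopf subalgebras}

\subsection{The module $\GP(H)$}

Let $H$ be any graded Hopf subalgebra of $\Sym^\Gamma$. Choose a graded
complement $V$ of $K$ in $L$, and write
\begin{equation}\label{Yk}
\sigma=Yk,\qquad Y=e^v,\quad v\in\hat V,\quad k\in G_K.
\end{equation}
Let $D$ be the submonoid of $\N$ generated by the $j$ such that $v_j\ne0$.

\begin{theorem}\label{free}
$\GP(H)$ is a free right $H$-module. Both $(Y_m)_{m\in D}$ and $(S_m)_{m\in D}$
are bases, so that
\begin{equation}
\sum_{n\ge0}\dim\GP(H)_n\,t^n
=\sum_{m\in D}t^m\cdot\sum_{n\ge0}\dim H_n\,t^n.
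\end{equation}
\end{theorem}

\Proof
Let $\Pi$ be the image of the symmetric algebra $S(V)$ under symmetrization. By
the Poincar\'e-Birkhoff-Witt theorem, symmetrization is injective and the
product $\Pi\otimes H\to\Sym^\Gamma$ is bijective. Now $Y_m$ is the image of
the component of degree $m$ of $\exp(\sum v_j)$, computed in $S(V)$. The
nonzero $v_j$ are algebraically independent in $S(V)$, so that $Y_m\neq0$ if
and only if $m\in D$. Since $k$ is invertible in $\hat H$,
\begin{equation}\label{PY}
\GP(H)=\sum_{m\ge0}Y_mH=\bigoplus_{m\in D}Y_mH,
\end{equation}
each summand being free of rank one. Finally,
$S_m=Y_m+\sum_{j<m}Y_jk_{m-j}$, so that $(S_m)_{m\in D}$ is unitriangular over
$(Y_m)_{m\in D}$.
\qed

\subsection{A criterion for stability}

We say that $H$ is \emph{extendable} if $\GP(H)$ is closed under $*$. Each
$\GP(H)_n$ is then a unital algebra, since it contains $S_n$.

For $p\in L$, set $\partial_pF=F*(\sigma p)$. This is the derivative at $s=0$
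of $\phi_{\sigma e^{sp}}(F)$, so that $\partial_p$ is the graded derivation of
$\Sym^\Gamma$ such that $\partial_p\sigma=\sigma p$.

\begin{theorem}\label{crit}
For a graded Hopf subalgebra $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is extendable;
\item[(ii)] $\phi_g(K)\subseteq K$ for all $g\in\sigma G_K$;
\item[(iii)] $H*\GP(H)\subseteq H$;
\item[(iv)] $\partial_px\in K$ for all $x,p\in K$.
\end{enumerate}
In particular, an extendable $H$ is a two-sided $*$-ideal of $\GP(H)$.
\end{theorem}

\Proof
By \eqref{span}, (ii) and (iii) are equivalent. If (ii) holds, then for
$g\in\sigma G_K$ and $k\in G_K$ we have
\begin{equation}\label{coset}
(\sigma k)*g=g\,\phi_g(k)\in\sigma G_K,
\end{equation}
whence (i). Differentiating (ii) at $g=\sigma$ gives (iv).

Assume (iv). For $h\in H$ and $p\in K$, we have
$(\sigma h)*(\sigma p)=\sigma ph+\sigma\partial_ph$, so that
\begin{equation}
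F*(\sigma ph)=\partial_p\bigl(F*(\sigma h)\bigr)-F*(\sigma\,\partial_ph).
\end{equation}
The span of the products of at most $l$ elements of $K$ is stable under
$\partial_p$. By induction on $l$, we get $F*(\sigma h)\in H$ for all
$F,h\in H$, which is (iii).

It remains to deduce (ii) from (i). We may assume that $K\ne L$. Let
$g\in\sigma G_K$, $x\in K_\gamma$ and $p=\phi_g(x)$. For $s\in\C$, the series
$ge^{sp}=(\sigma e^{sx})*g$ has its components in $\GP(H)$. Write
\begin{equation}
ge^{sp}=Y(s)k(s),\qquad Y(s)\in\exp\hat V,\quad k(s)\in G_K,
\end{equation}
so that $Y(0)=Y$. The components of $Y(s)=ge^{sp}k(s)^{-1}$ lie both in $\Pi$
and in $\GP(H)$. By \eqref{PY},
\begin{equation}
Y(s)=\sum_{m\in D}c_m(s)Y_m
\end{equation}
for some scalars $c_m(s)$. These are polynomials in $s$, by the recursion in
Lemma~\ref{fact}, and $c_m(0)=1$. As $Y$ and $Y(s)$ are grouplike,
$c_{m+m'}=c_mc_{m'}$ for $m,m'\in D$.

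Since $K\ne L$, there is a weight $\delta$ with $K_\delta\subseteq[L,L]$. Let
$\pi:\Sym^\Gamma\to\C[\xi]$ be the algebra morphism sending
$(\log\sigma)_\delta$ to an indeterminate $\xi$ of degree $j=|\delta|$, and the
other $(\log\sigma)_\alpha$ to $0$. It kills $[L,L]$ and the $L_\alpha$ for
$\alpha\ne\delta$, hence it kills $K$ and $\phi_g(K)$. Thus
$\pi(Y(s))=\pi(\sigma)=e^\xi$ for all $s$, which shows that $j\in D$ and
$c_j=1$. Then $c_m^j=c_{mj}=c_j^m=1$, so that every $c_m$ is the constant $1$.
Therefore $Y(s)=Y$, and $e^{sp}=k(0)^{-1}k(s)\in G_K$, that is, $p\in K$.
\qed

\medskip
It suffices to test (iv) when $x$ runs over homogeneous generators of $K$ and
$p$ is homogeneous. If their degrees are $n$ and $j$, the condition reads
$x*(S_{n-j}\,p)\in K$, and it is automatic for $j\ge n$. Each generator thus
requires finitely many verifications.

\section{Hopf subalgebras generated by Lie idempotents}

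\subsection{The classification}

Let $N\subseteq\Gamma$. We say that $H$ is \emph{split of type $N$} if it is
generated by a family of Lie idempotents, one of each weight $\nu\in N$.

These are exactly the images of the transformations $\phi_g$ having the same
image as their square. Indeed, a split subalgebra is the image of a projector:
complete its generators by Lie idempotents of the other weights, and send these
to $0$. Conversely, if $K=\phi_g(L)=\phi_g^2(L)$, then the ideal
$L\cap\ker\phi_g$ is a complement of $K$, so that $K\cap[L,L]=[K,K]$. Hence
$K/[K,K]$ embeds in $L/[L,L]$, and $K$ is generated by Lie idempotents of
distinct weights.

Let $N'$ be the set of sums $\nu_1+\cdots+\nu_k$ of elements of $N$ which are
not all equal. It is closed under addition. It is also the set of weights of
the Lyndon words of length at least $2$ over $N$. Hence, if $H$ is split of
type $N$,
\begin{equation}\label{supp}
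K_\gamma\neq0\iff\gamma\in N\cup N'.
\end{equation}
We set
\begin{equation}\label{MW}
M=N'\setminus N,\qquad W=\Gamma\setminus(N\cup N'),
\end{equation}
and call $N$ \emph{admissible} if $M+M\subseteq M$, or equivalently, if no
element of $N$ is a sum of two elements of $M$. Let ${\mathcal L}(W)$ be the
free Lie algebra having one generator of each weight $\omega\in W$.

\begin{theorem}\label{main}
There exists an extendable split subalgebra of type $N$ if and only if $N$ is
admissible. In that case:
\begin{enumerate}
\item[(i)] these subalgebras are the $H_b$ defined below, and $b\mapsto H_b$ is
a bijection from $\prod_{\nu\in N}{\mathcal L}(W)_\nu$ onto their set;
\item[(ii)] the pairs $H_b\subseteq\GP(H_b)$ are all conjugate under
$*$-invertible grouplike series;
\item[(iii)] if $D$ is the submonoid of $\N$ generated by the $|\gamma|$ for
$\gamma\notin N$, then $(S_m)_{m\in D}$ is a basis of $\GP(H_b)$ over $H_b$,
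and
\begin{equation}\label{hilb}
\sum_{n\ge0}\dim\GP(H_b)_n\,t^n
=\frac{\sum_{m\in D}t^m}{1-\sum_{\nu\in N}t^{|\nu|}}\,.
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies the next two subsections.

\subsection{Construction of the subalgebras}

Let $N$ be arbitrary for the moment, and let $b=(b_\nu)_{\nu\in N}$ with
$b_\nu\in{\mathcal L}(W)_\nu$. For $w\in\hat L$ supported on $W$, denote by
$b(w)$ the sum of the $b_\nu$ evaluated at the components $w_\omega$. Every
grouplike series can be written uniquely as
\begin{equation}\label{wyx}
e^{w+b(w)}\,e^y\,e^x,
\end{equation}
with $w,y,x\in\hat L$ supported on $W,M,N$ respectively. Indeed, the $b_\nu$
have no linear term, so that the recursion of Lemma \ref{fact} applies without
change.

From now on, $w,y,x$ denote the factors of $\sigma$. Their components are Lie
idempotents, one of each weight, hence free generators of $\Sym^\Gamma$. By
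uniqueness, the factors of any grouplike series $g$ are $\phi_g(w)$,
$\phi_g(y)$ and $\phi_g(x)$. We define $H_b$ as the algebra generated by the
$x_\nu$. It is split of type $N$.

The map $b\mapsto H_b$ is injective. For if $\nu$ has minimal degree among the
weights such that $b_\nu\ne b'_\nu$, the two factorizations of $\sigma$ agree
in lower degrees, and the two versions of $x_\nu$ differ by
$(b_\nu-b'_\nu)(w)$, which is not in $H_b$.

Assume now that $N$ is admissible. Let $K=H_b\cap L$ and $k\in G_K$. By
\eqref{supp}, $K$ is supported on $M\cup N$, so that Lemma \ref{fact} gives
$e^xk=e^{y'}e^{x'}$ with $y',x'\in\hat K$ supported on $M$ and $N$. Since $M$
is closed under addition, $e^ye^{y'}=e^{y''}$ with $y''$ supported on $M$. Thus
\begin{equation}\label{sigk}
\sigma k=e^{w+b(w)}\,e^{y''}\,e^{x'}
\end{equation}
is the factorization \eqref{wyx} of $\sigma k$. It follows that
$\phi_{\sigma k}(x)=x'\in\hat K$, and $H_b$ is extendable by
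Theorem~\ref{crit}.

Equation \eqref{sigk} also shows that the $\phi_g$ for $g\in\sigma G_K$ satisfy
\begin{equation}\label{char}
\phi(w)=w,\qquad\phi(e^ye^x)\in e^yG_K.
\end{equation}
Conversely, a graded Hopf endomorphism satisfying \eqref{char} maps $\sigma$
into $\sigma G_K$. These conditions are expressed in terms of the free
generators, without reference to $b$. Let $\phi_a$ be the automorphism sending
the generators attached to $b=0$ to those attached to $b$, and let $a'$ be the
inverse of $a$ for $*$. Then
$\phi_g\mapsto\phi_a\phi_g\phi_a^{-1}=\phi_{a'*g*a}$ carries the solutions of
\eqref{char} for $0$ onto those for $b$. By \eqref{span},
$\GP(H_b)=a'*\GP(H_0)*a$. Moreover $H_b=H_0*a=a'*H_0*a$, as $H_0$ is a left
ideal. This proves (ii).

For (iii), take for $V$ in \eqref{Yk} the ideal of $L$ generated by the
components of $w$ and $y$, so that $Y=e^{w+b(w)}e^y$. Then $v=\log Y$ is a Lie
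series in these components, with linear part $w+y$. Hence $v_j\ne0$ if
$j=|\gamma|$ for some $\gamma\notin N$, and $v_j=0$ unless $j$ is a sum of such
degrees. Theorem \ref{free} now gives (iii).

\subsection{A proof that there are no others}

Let $H$ be extendable and split of type $N$. We have to show that $N$ is
admissible and that $H$ is one of the $H_b$. We prove the following statement
by induction on $d$; it is empty for $d=1$.
\begin{quote}
$(A_d)$ No element of $N$ of degree less than $d$ is in $M+M$, and the $b_\nu$
with $|\nu|<d$ have been chosen so that $x_\nu\in K$ whenever $|\nu|<d$.
\end{quote}
This will give $H_b\subseteq H$, and equality follows by comparing Hilbert
series.

Assume $(A_d)$, and set provisionally $b_\nu=0$ for $|\nu|\ge d$. Let
$K'\subseteq K$ be the Lie algebra generated by the $x_\nu$ with $|\nu|<d$. By
counting dimensions, it coincides with $K$ in degrees less than $d$, and with
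$K\cap[L,L]$ in degree $d$. Fix $\nu\in N$ of degree $d$. Then $K$ contains an
element
\begin{equation}
x_\nu-u(w,y,x),
\end{equation}
where $u$ is a Lie polynomial of weight $\nu$, without linear term, in the
generators of degree less than $d$.

\smallskip
\emph{Step 1: test series.} Let $z$ be either $0$, or a nonzero element of
$K'_\mu$ for some $\mu\in M$ with $|\mu|<d$. By \eqref{supp}, such elements
exist for every such $\mu$. Let $x_{<d}=x_1+\cdots+x_{d-1}$, and put
\begin{equation}
g=\sigma\,e^{-x_{<d}}e^z\in\sigma G_K,\qquad
\beta=\log(e^ye^z)=y+z+\tfrac12[y,z]+\cdots.
\end{equation}
The weights occurring in $\beta$ are sums of elements of $M$. They lie in
$M\cup N$, and by $(A_d)$ those of degree less than $d$ lie in $M$. Write
accordingly $\beta=\beta^M+\beta^N$, where $\beta^N$ has no term of degree less
than $d$. Modulo degrees greater than $d$, the elements of degree $d$ are
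central, so that
\begin{equation}
g\equiv e^{w+b(w)}\,e^{\beta^M}\,e^{x_d+\beta^N}.
\end{equation}
Hence $\phi_g$ acts on the generators of degree less than $d$ by $w\mapsto w$,
$y\mapsto\beta^M$, $x\mapsto0$, while $\phi_g(x_\nu)=x_\nu+\beta_\nu$. By
Theorem \ref{crit}, $\phi_g(x_\nu-u)-(x_\nu-u)$ is in $K$. It is also in
$[L,L]$. Therefore,
\begin{equation}\label{inK}
\beta_\nu-u(w,\beta^M,0)+u(w,y,x)\in K'.
\end{equation}

\smallskip
\emph{Step 2: elimination of $x$.} For $z=0$, this says that
$u(w,y,x)-u(w,y,0)\in K'$. We may thus replace $u$ by $u(w,y,0)$, which we
write $u(w,y)$. Now take $z\neq0$, and apply to \eqref{inK} the algebra
endomorphism which kills $w$ and $y$ and fixes $x$. It is the identity on $K'$.
On the other hand, it sends the left-hand side to $-u(0,z)$, which is zero,
being a Lie polynomial without linear term in the single element $z$. Hence
\begin{equation}\label{key}
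u(w,\beta^M)=u(w,y)+\beta_\nu.
\end{equation}
Since $z$ is a nonzero homogeneous polynomial of positive degree in the
components of $x$, there is no algebraic relation between $z$ and the
components of $w$ and $y$. So \eqref{key} is an identity in which $z$ can be
treated as a new letter of weight $\mu$.

\smallskip
\emph{Step 3: admissibility.} Suppose that $\nu=\lambda+\mu$ with
$\lambda,\mu\in M$, and let $c(\lambda,\mu)$ be the coefficient of the word
$y_\lambda y_\mu$ in $u$. As $u$ has no linear term, comparing the coefficients
of $y_\lambda z$ in \eqref{key} gives $c(\lambda,\mu)=\frac12$. Exchanging the
roles of $\lambda$ and $\mu$ gives $c(\mu,\lambda)=\frac12$. But $u$ is a Lie
polynomial, so that $c(\lambda,\mu)+c(\mu,\lambda)=0$, whether or not
$\lambda=\mu$. This contradiction shows that $\nu\notin M+M$. By $(A_d)$, $\nu$
is not a longer sum of elements of $M$ either, so that $\beta_\nu=0$.

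\smallskip
\emph{Step 4: elimination of $y$.} Suppose that $u$ involves some $y_\mu$, and
choose such a $\mu$ of maximal degree. Take $z$ of weight $\mu$. All the terms
of $\beta-y-z$ have degree greater than $|\mu|$, so that \eqref{key} reduces to
$u(w,y+z)=u(w,y)$. Substituting $-y_\mu$ for the letter $z$, we find that $u$
does not involve $y_\mu$, a contradiction.

\smallskip
Thus $u\in{\mathcal L}(W)_\nu$, and we set $b_\nu=u$. Doing so for all
$\nu\in N$ of degree $d$ leaves the generators of lower degree unchanged, and
replaces $x_\nu$ by $x_\nu-u\in K$. This proves $(A_{d+1})$, and with it
Theorem \ref{main}.
\qed

\subsection{The algebra of a semigroup}

Let $Z\subseteq\Gamma$ be closed under addition (possibly empty), and let
$N=\Gamma\setminus Z$. Write
\begin{equation}\label{vx}
\sigma=e^ve^x,\qquad\text{$v$ supported on $Z$,\quad $x$ supported on $N$,}
\end{equation}
and let $H^Z$ be the algebra generated by the $x_\nu$.

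\begin{corollary}\label{semi}
$H^Z$ is the unique extendable split subalgebra of type $N$. The Hilbert series
of $\GP(H^Z)$ is \eqref{hilb}, with $D=\{0\}\cup\{|\gamma|:\gamma\in Z\}$.

In $\Sym$, every extendable split subalgebra containing $S_1$ and $S_2$ is of
this form.
\end{corollary}

\Proof
Both $M$ and $W$ are contained in $Z$. Hence $N$ is admissible, and
${\mathcal L}(W)_\nu=0$ for $\nu\in N$, so that $H_0$ is the only solution. As
$\log(e^we^y)$ is supported on $Z$, we have $H_0=H^Z$. For the last assertion,
if a type $N$ contains $1$ and $2$, then $N'=\{3,4,\ldots\}$, and $M$ is the
whole complement of $N$.
\qed

\medskip
Here are some examples in $\Sym$. For $Z=\{2,3,\ldots\}$, we get $H^Z=\C[S_1]$,
and $\GP(H^Z)_n$ is the algebra of top to random shuffles of \cite{DFP}. For
the semigroup generated by $2$ and $5$, we have $N=\{1,3\}$, and we get unital
subalgebras of the descent algebras with Hilbert series
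\begin{equation}
\frac{1+t^5}{(1-t^2)(1-t-t^3)}=1+t+2t^2+3t^3+5t^4+8t^5+12t^6+\cdots.
\end{equation}

The complement of an admissible set need not be a semigroup. For
$N=\{2,3,\ldots\}$, we have $M=\emptyset$ and $W=\{1\}$. The unique solution is
given by $e^x=e^{-S_1}\sigma$, and this is the derangement algebra of
\cite{HLNT}. In contrast, there is no solution when $N$ is the set of integers
prime to $6$, since $8,9\in M$ and $17\in N$.

\section{Back to roots of unity}

\subsection{The image of the $\sharp$ transform}

Let $\psi:\Gamma\to\C$ satisfy
$\psi(\gamma+\gamma')=\psi(\gamma)\psi(\gamma')$, and let $\tau$ be the Hopf
endomorphism which multiplies the weight $\gamma$ by $\psi(\gamma)$. Define
\begin{equation}
\sigma^\sharp=\tau(\sigma)^{-1}\sigma,\qquad F^\sharp=F*\sigma^\sharp.
\end{equation}

\begin{theorem}\label{sharp}
The image of $F\mapsto F^\sharp$ is $H^Z$, for the semigroup
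$Z=\{\gamma:\psi(\gamma)=1\}$. It is freely generated by the $S_\nu^\sharp$
such that $\psi(\nu)\ne1$.
\end{theorem}

\Proof
In \eqref{vx}, we have $\tau(v)=v$, so that
\begin{equation}
\sigma^\sharp=e^{-\tau(x)}e^x.
\end{equation}
Hence all the $S_\gamma^\sharp$ are in $H^Z$. For $\nu\notin Z$, $S_\nu^\sharp$
is equal to $(1-\psi(\nu))x_\nu$ plus a polynomial in the components of $x$ of
lower degree. These elements are therefore free generators of $H^Z$.
\qed

\medskip
For $\Gamma=\Z_{>0}$ and $\psi(n)=q^n$, this is the $(1-q)$-transform. If $q$
has order $r$, then $Z=r\Z_{>0}$, and Corollary \ref{semi} gives back
\cite[Theorem 4.1]{ANT}. It also gives a converse: the higher order peak
algebra is the only split subalgebra of its type for which that theorem holds.

\subsection{Generators and Hilbert series in type $B$}

Take now $\Gamma=\Z_{>0}\times\{\pm1\}$ and
$\psi(n,\varepsilon)=\varepsilon q^n$. By \eqref{fourier},
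$2S_{(n,\pm1)}$ is the element $S_n^\pm=S_n(A)\pm S_n(\bar A)$ of \cite{ANT},
and
\begin{equation}
\sigma^\sharp=\sigma_q(\bar A)^{-1}\sigma_1(A)=\sigma_1(A-q\bar A).
\end{equation}
The algebras studied there are $\PQ=\MR^\sharp$ and $\GQ=\GP(\PQ)$. Part (i)
below is \cite[Conjecture 6.1]{ANT}, the colors $0$ and $1$ standing for the
signs $+$ and $-$.

\begin{theorem}\label{conj}
Let $q$ be a primitive $r$-th root of unity.

{\rm(i)} The algebra $\MR^\sharp$ is freely generated by the $(S_n^+)^\sharp$
with $n\not\equiv0\bmod r$ and by the $(S_n^-)^\sharp$, where $n$ is arbitrary
if $r$ is odd, and $n\not\equiv r/2\bmod r$ if $r$ is even. Its Hilbert series
is, respectively,
\begin{equation}\label{Hr}
\frac{1-t^r}{1-2(t+\cdots+t^r)}\qquad\text{or}\qquad
\frac{1-t^r}{1-2(t+\cdots+t^r)+t^{r/2}}\,.
\end{equation}

{\rm(ii)} Let $s=r$ if $r$ is odd, and $s=r/2$ if $r$ is even. Then $\GQ$ is a
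$*$-subalgebra containing $\PQ$ as a two-sided ideal. It is a free right
$\PQ$-module with basis $(S_{ms})_{m\ge0}$, and
\begin{equation}\label{HQ}
\sum_{n\ge0}\dim\GQ_n\,t^n=\frac1{1-2(t+\cdots+t^s)}\,.
\end{equation}
\end{theorem}

\Proof
The semigroup $Z$ consists of the $(n,1)$ with $q^n=1$ and of the $(n,-1)$ with
$q^n=-1$. Theorem \ref{sharp} gives the generators. There is exactly one
element of $Z$ in each positive degree divisible by $s$, and none in the other
degrees. Thus $D=s\N$, and the Hilbert series of $\MR^\sharp$ is
\begin{equation}
\left(1-\frac{2t}{1-t}+\frac{t^s}{1-t^s}\right)^{-1}
=\frac{1-t^s}{1-2(t+\cdots+t^s)}\,.
\end{equation}
This is \eqref{Hr}, after multiplying numerator and denominator by $1+t^s$ when
$r$ is even. Part (ii) follows from Corollary \ref{semi} and
Theorems \ref{crit} and \ref{main}.
\qed

\medskip
For even $r$, the series \eqref{HQ} is $1+t^{r/2}$ times the one announced for
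$\GQ$ in \cite[Section 6.4]{ANT}. The need for this factor is visible at $r=2$,
where $\GQ_n$ is the descent algebra of type $B_n$, of dimension $2^n$.

\section{Further developments}

\subsection{Arbitrary groups of colors}

Let $C$ be any finite group, of order $\ell$, and let $B$ be a finite subgroup
of $C\times\C^*$, acting on $\MR^C$ as in Section \ref{s:MR}. Let $\PQ^B$ be
the subalgebra generated by the images of the transformations
\begin{equation}
F\mapsto F*\bigl(\tau(\sigma)^{-1}\sigma\bigr),\qquad\tau\in B,
\end{equation}
and let $\GQ^B=\sum_nS_n\PQ^B$. If $B$ is generated by $\tau$, then $\PQ^B$ is
the image of the single transformation attached to $\tau$. Indeed, this image
is stable under $C\times\C^*$, and for $g=\tau(\sigma)^{-1}\sigma$ we have
$\tau^k(\sigma)^{-1}\sigma=\tau^{k-1}(g)\cdots\tau(g)g$.

Let $s$ be the order of $B\cap(\{1\}\times\C^*)$, and let $\kappa=\ell s/|B|$
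be the index in $C$ of the projection of $B$.

\begin{theorem}
The algebra $\PQ^B$ is free, with $\ell-\kappa$ generators in each positive
degree divisible by $s$, and $\ell$ generators in each other degree. The space
$\GQ^B$ is a unital $*$-subalgebra of $\MR^C$, containing $\PQ^B$ as a
two-sided ideal, and
\begin{equation}
\sum_{n\ge0}\dim\GQ^B_n\,t^n=\frac1{1-\ell(t+\cdots+t^s)+(\kappa-1)t^s}\,.
\end{equation}
\end{theorem}

\Proof
For a grouplike series $g$, the map $\phi_g(F)=F*g$ is now the Hopf
endomorphism $S_n^{(c)}\mapsto c\cdot g_n$. It commutes with $C\times\C^*$. Let
$L$ be the primitive Lie algebra of $\MR^C$ and
$P=|B|^{-1}\sum_{\tau\in B}\tau$. Lemma \ref{fact}, whose proof is unchanged,
applies to $L=PL\oplus(1-P)L$ and gives $\sigma=e^ye^x$ with $Py=y$ and $Px=0$.
Let $H$ and $K$ be the algebra and the Lie algebra generated by the
$c\cdot x_n$. They are stable under $C\times\C^*$.

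We have $\tau(\sigma)^{-1}\sigma=e^{-\tau(x)}e^x$, so that $\PQ^B\subseteq H$.
The average over $\tau\in B$ of the component of degree $n$ of this series is
$x_n$ plus a polynomial in the $c\cdot x_j$ with $j<n$. Since $\PQ^B$ is stable
under $C$, we get $\PQ^B=H$ by induction.

For $k\in G_K$, factor in the same way $e^xk=e^{y'}e^{x'}$, with
$y',x'\in\hat K$. The space $PL$ of invariants is a Lie subalgebra, so that
$\sigma k=(e^ye^{y'})e^{x'}$ is the factorization of $\sigma k$. Hence
$\phi_{\sigma k}(x)=x'$, and $\phi_{\sigma k}(K)\subseteq K$. By \eqref{span}
and \eqref{coset}, which hold here for the same reasons, $\GQ^B$ is a
$*$-subalgebra and $H$ is a right ideal of it. It is a left ideal because
$\phi_k$ takes its values in $H$.

In degree $n$, $P$ acts as the idempotent
$P_n=|B|^{-1}\sum_{(c,q)\in B}q^nc$ of $\C[C]$. The dimension of $\C[C]P_n$ is
$\ell$ times the coefficient of $1$ in $P_n$. This is $\kappa$ if $s$ divides
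$n$, and $0$ otherwise. Now $z_n=y_n+x_n$ is congruent to $S_n$ modulo
products, so that the $c\cdot z_n$ freely generate $\MR^C$. Since $y_n=P_nz_n$
and $x_n=(1-P_n)z_n$, their span in degree $n$ is
\begin{equation}
\C[C]y_n\oplus\C[C]x_n\simeq\C[C]P_n\oplus\C[C](1-P_n).
\end{equation}
This gives the generators of $H$. It also shows that the component $Y_m$ of
$e^y$ is nonzero exactly when $s$ divides $m$, and that $\GQ^B=\sum_mY_mH$ is
free over $H$ on these components. Its Hilbert series is therefore the inverse
of
\begin{equation}
(1-t^s)\left(1-\frac{\ell t}{1-t}+\frac{\kappa t^s}{1-t^s}\right),
\end{equation}
as claimed.
\qed

\subsection{Integral forms}

The algebras attached to a semigroup $Z\subseteq\Z_{>0}$ can be described
without denominators. Let $N$ be the complement of $Z$. Any series with
constant term $1$ is uniquely a product $ET$, where $E-1$ is supported on $Z$
and $T-1$ on $N$. The components of $E$ and $T$ are polynomials with integer
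coefficients in those of the series. Write $\sigma=ET$. By unitriangularity,
the $E_m$ ($m\in Z$) and the $T_n$ ($n\in N$) freely generate the ring
$\Sym_\Z=\Z\langle S_1,S_2,\ldots\rangle$.

\begin{proposition}
The products $E_mT_{n_1}\cdots T_{n_k}$, with $m\in Z\cup\{0\}$ and $n_i\in N$,
form a $\Z$-basis of $\GP(H^Z)\cap\Sym_\Z$. Those of degree $n$ thus form a
basis of a unital subalgebra of the descent algebra of $\SG_n$ over any
commutative ring.
\end{proposition}

\Proof
With the notation \eqref{vx}, factor $e^x=E'T'$ in the completion of $H^Z$.
Then $\sigma=(e^vE')T'$, and $e^vE'-1$ is supported on $Z$. Hence $T=T'$. The
$T_n$ are therefore in $H^Z$, and they generate it, since $T_n$ is congruent to
$x_n$ modulo products. It follows that $\GP(H^Z)=\sum_mE_mH^Z$ is spanned over
$\C$ by the above products. These are part of a $\Z$-basis of $\Sym_\Z$, which
is closed under $*$ by \eqref{split}.
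\qed

\medskip
For $Z=r\Z_{>0}$, we have $E_m=S_m$, and the $T_n$ are up to sign the ribbons
$R_{r^ij}$ used as generators in \cite{KT}.

\subsection{Beyond the split case}

One may ask whether the degrees of the Lie idempotents contained in the image
of a transformation of alphabets form an admissible set whenever this image is
extendable. They do not, so that the hypothesis of Theorem \ref{main} cannot be
removed.

The set $N=\{1,2,6\}$ is not admissible, as $3\in M$. In $\Sym$, write
$\sigma=e^ye^x$ with $x$ supported on $N$ and $y$ on its complement, and let
$H$ be the image of $\phi_g$ for
\begin{equation}
\log g=x_1+x_2+[y_3,x_1]+[y_3,x_2]+x_6.
\end{equation}
These five terms generate $K$, which contains Lie idempotents exactly in
degrees $1$, $2$ and $6$. For $k\in G_K$, write $e^xk=e^{y'}e^{x'}$ with
$y',x'\in\hat K$. Since $y$ and $y'$ start in degree $3$, the endomorphism
$\phi_{\sigma k}$ acts by
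\begin{equation}
x_1\mapsto x_1',\quad x_2\mapsto x_2',\quad y_3\mapsto y_3+y_3',\quad
x_6\mapsto x_6'+\tfrac12[y_3,y_3'].
\end{equation}
Now $K_1$, $K_2$, $K_3$ are spanned by $x_1$, $x_2$, $[x_1,x_2]$, so that
$[y_3,K_j]\subseteq K$ for $j\le3$, by the Jacobi identity. Hence
$\phi_{\sigma k}$ maps the five generators into $K$, and $H$ is extendable by
Theorem \ref{crit}.

Theorems \ref{free} and \ref{crit} apply to such degenerate transformations,
but we do not know an explicit list of the extendable ones.

\end{document}
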